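\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\G}{\Gamma}
\newcommand{\V}{\mathsf{V}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\wh}{\widehat}
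\newcommand{\bw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Weighted graphs and $1$-formal Artin kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Integer weights on the vertices of a graph $\G$ define a homomorphism
$\chi$ from the right-angled Artin group $G_\G$ to $\Z$. Papadima and
Suciu proved that its kernel is $1$-formal, provided the monodromy acts
trivially on rational homology in degrees one and two. We drop all
assumptions on the monodromy, and determine exactly which finitely
generated Artin kernels are $1$-formal. The second Betti number must be
finite and, for each $d$, the components spanned by the vertices of
weight not divisible by $d$ must be arranged along a tree, in a precise
sense. We also characterize the $1$-formal subgroups $\chi^{-1}(m\Z)$,
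and show that they have the Malcev Lie algebras of right-angled Artin
groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sect:intro}

This paper is concerned with the rational nilpotent quotients of the
normal subgroups of right-angled Artin groups that have cyclic quotient,
and with the way they depend on a vertex-weighted graph.

Our first goal is to decide which of these groups are $1$-formal, with no
hypothesis on the monodromy. Our second goal is to identify the Malcev
Lie algebras of those that are.

\subsection{Artin kernels and $1$-formality}
Let $\G$ be a finite simple graph with vertex set $\V$ and flag complex
$\Delta_\G$. The right-angled Artin group $G=G_\G$ is generated by $\V$,
with adjacent vertices commuting. An epimorphism $\chi\colon G\to\Z$ is
given by coprime weights $m_v=\chi(v)$. Its kernel $N=N_\chi$ is an
\emph{Artin kernel}, and the action of $G/N=\Z$ on $H_*(N,\Q)$ is the
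\emph{monodromy}. When all weights are $1$, we get the group $N_\G$ of
Bestvina and Brady \cite{BB}.

A finitely generated group is \emph{$1$-formal} if its Malcev Lie algebra
$\m$ is the degree completion of a quadratic Lie algebra \cite{Q,S}.
Kapovich and Millson \cite{KM} showed that $G$ has this property.
Papadima and Suciu established it for finitely presented Bestvina--Brady
groups \cite{PS07}, and then for all Artin kernels with trivial monodromy
on $H_1(N,\Q)$ and $H_2(N,\Q)$ \cite[Theorem 10.1]{PS}. This last theorem
is the one we improve.

Several later results bear on the question. The Jordan form of the
monodromy was studied in \cite{ACLM}, and splittings of Artin kernels in
\cite{BRY}. Kochloukova and Mart\'inez-P\'erez \cite{KMP} determined the
finiteness properties of the analogous graded Lie algebras, and Blumer
\cite{Bl} studied their Koszul property in the Bestvina--Brady case.
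Jordan blocks at the eigenvalue $1$ obstruct $1$-formality of a mapping
torus \cite{PS10}. Most recently, Suciu \cite{Su} proved that the
classifying space of $G_\G$ is strongly formal precisely when $\G$ has no
induced path on four vertices, in which case all its finite abelian
covers are formal. We are not aware of an earlier necessary and
sufficient condition for a given Artin kernel, or a given cyclic cover,
to be $1$-formal.

\subsection{Arboreal graphs}
\label{intro:arb}
We identify sets of vertices with the subgraphs they induce. Given a
non-empty set $\W\subset\V$, let $\cC$ be the set of its connected
components. For $x\in\V$, let $S(x)\subset\cC$ consist of the components
containing $x$ or a neighbor of $x$. We say that $\G$ is
\emph{$\W$-arboreal} if the following two conditions hold.
\begin{enumerate}
\item[(T1)] There is a tree with node set $\cC$ in which every non-empty
set $S(x)$ spans a subtree.
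\item[(T2)] If $S(x)$ and $S(x')$ are non-empty, and $x$ is joined to $x'$
by an edge, or by a path whose interior vertices have empty sets, then
$S(x)\cap S(x')\ne\emptyset$.
\end{enumerate}
Both are automatic when $\W$ is connected. The sets of interest are
\[
\W_d=\{v\in\V\mid d\nmid m_v\},\qquad d\ge2 .
\]

Call $v$ \emph{living} if $m_v\neq0$, and \emph{dead} otherwise, and let
$\G_0$ be the living subgraph. A \emph{block} is a maximal connected
subgraph of $\G_0$ having no cut vertex of its own. The \emph{split
graph} $\G^*$ has as vertices the dead vertices of $\G$, and the pairs
$(v,B)$ with $B$ a block and $v\in B$. Its edges are:
\begin{itemize}
\item $\{w,w'\}$, for adjacent dead vertices $w,w'$;
\item $\{(u,B),(v,B)\}$, for adjacent vertices $u,v$ of $B$;
\item $\{w,(v,B)\}$, for a dead neighbor $w$ of $v$ having at least two
neighbors in $B$.
\end{itemize}
Let $\W\subset\G_0$, with components still taken in $\G$. For dead $w$,
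keep the set $S(w)$. Let $S(v,B)$ consist of the components containing
$v$ or a neighbor of $v$ in $B$. We say that $\G^*$ is
\emph{$\W$-arboreal} if (T1) and (T2) hold for this graph and these sets.
If no weight is zero, $\G^*$ is just the disjoint union of the blocks of
$\G$.

\subsection{The formality criterion}
Our main result is Theorem \ref{thm:main}: for every finitely generated
Artin kernel,
\begin{equation}
\label{eq:main}
N_\chi\text{ is $1$-formal}\ \Longleftrightarrow\
\begin{cases}
b_2(N_\chi)<\infty,\text{ and}\\
\G^*\text{ is $\W_d$-arboreal, for all $d\ge2$.}
\end{cases}
\end{equation}
Here $b_i$ denotes the rational Betti number. The test is finite: the
first condition has a known combinatorial form, recalled in
\S\ref{subsec:fin}, and the second matters only when $d$ divides a
non-zero weight. Moreover, if $N_\chi$ is $1$-formal, then it has the
Malcev Lie algebra of an Artin kernel with all weights $0$ or $1$.

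Under the hypotheses of \cite[Theorem 10.1]{PS}, $b_2(N_\chi)$ is finite
and all the sets $\W_d$ are connected. That theorem is thus the special
case of ``$\Leftarrow$'' in which the tree has a single node. The
examples in \S\ref{subsec:ex} show that finiteness of $b_2$, (T1), and
(T2) are all needed.

\subsection{Finite cyclic covers}
Set $G(m)=\chi^{-1}(m\Z)$. In Theorem \ref{thm:cover}, we show that
\begin{equation}
\label{eq:cover}
G(m)\text{ is $1$-formal}\ \Longleftrightarrow\
\G\text{ is $\W_d$-arboreal, for all divisors $d\ge2$ of $m$},
\end{equation}
and that this happens exactly when $G(m)$ has the Malcev Lie algebra of a
right-angled Artin group. We do not address formality in higher degrees,
or non-cyclic covers.

\subsection{Methods}
We work in the completion of $G$ relative to $\Z/m\Z$, where each vertex
has a Jordan decomposition. In Section \ref{sect:obs}, we test the Euler
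derivation of a $1$-formal kernel against a group built from
$3\times3$ complex reflections. This gives (T2), as well as a linear
system whose solvability is equivalent to (T1).

For the converse, we remove the prime factors of $m$ one at a time in
Section \ref{sect:covers}, and treat the cut vertices of $\G_0$ in
Section \ref{sect:cuts}. The new generators are quotients of torsion
elements, indexed by the edges of a tree. A similar device is used for
right-angled Coxeter groups in \cite{DJ,DL}. The splittings of $N$ are of
the kind studied in \cite{BRY}.

\section{Finiteness conditions and relative completions}
\label{sect:prelim}

This section collects the algebraic background. After inverting some
generators, we may assume all $m_v\ge0$. For $A\subset\V$, let $\st(A)$
consist of $A$ and its neighbors, and put $\lk(A)=\st(A)\setminus A$.
Let $G_A$ be the subgroup generated by $A$, and $N_A=N\cap G_A$.

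\subsection{Finiteness conditions}
\label{subsec:fin}
By \cite{MV}, $N$ is finitely generated if and only if $\G_0$ is
connected and every dead vertex has a living neighbor. By
\cite[Corollary 5.2]{PS}, this is also equivalent to $b_1(N)<\infty$.
By the same corollary, $b_1(N)$ and $b_2(N)$ are both finite if and only
if:
\begin{enumerate}
\item[(F1)] $\G_0$ is connected, and $H_1(\Delta_{\G_0},\Q)=0$.
\item[(F2)] The living neighbors of each dead vertex span a non-empty,
connected subgraph.
\item[(F3)] Adjacent dead vertices have a common living neighbor.
\end{enumerate}
We refer to these conditions together as (F).

A block consisting of one edge is a \emph{bridge}. A connected set of
living vertices meets each block in a connected set, possibly empty. If
(F1) holds and a block $B$ has at least three vertices, then the link in
$B$ of any $v\in B$ is connected, with at least two vertices. Indeed,
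$H_1(\Delta_B,\Q)=0$ and $B\setminus v$ is connected, so this follows
from the Mayer--Vietoris sequence.

Let $\h_\G$ be the graded Lie algebra over $\Q$ generated by $\V$, with
adjacent vertices commuting. By \cite{KM}, $\m(G)=\wh\h_\G$, with
$\log v$ corresponding to $v$. Let $\kk_\chi$ be the kernel of the map
$\h_\G\to\Q$, $v\mapsto m_v$. The next lemma is essentially known; see
\cite{KMP}.

\begin{lemma}
\label{lem:lie}
The space $H_i(\kk_\chi)$ is finite-dimensional if and only if
$b_i(N_\chi)<\infty$. In that case, it is concentrated in degree $i$.
\end{lemma}

\begin{proof}
The enveloping algebra of $\h_\G$ is Koszul, with dual $H^*(G,\Q)$; see
\cite{Fr}. By Shapiro's lemma, $H_*(\kk_\chi)$ is the homology of
$\Q[y]\otimes H_*(G,\Q)$, with differential $y\otimes\partial$, where
$\partial$ is cap product with $\chi$. Thus $H_i(\kk_\chi)$ is the sum
of the $\partial$-boundaries in degree $i$ and a free $\Q[y]$-module,
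whose rank is the $i$-th Betti number of $\partial$. By
\cite[Lemma 3.4 and Theorem 5.1]{PS}, this number is also the rank of
$H_i(N_\chi,\Q)$ over $\Q[t^{\pm1}]$.
\end{proof}

\subsection{Relative completions}
\label{subsec:rel}
Fix $m\ge1$, and put $Q=\Z/m\Z$. A \emph{$Q$-group} is a pro-algebraic
group with a homomorphism to $Q$ whose kernel is prounipotent. Morphisms
are required to respect the maps to $Q$. Every finite subgroup of a
$Q$-group embeds in $Q$.

Write $\wh\Pi$ for the Malcev completion of a group $\Pi$. Pushing out
$G(m)\subset G$ along $G(m)\to\wh{G(m)}$ gives a $Q$-group $\cG$ with
identity component $\wh{G(m)}$. This is the relative completion of
\cite{Ha}: every homomorphism from $G$ to a $Q$-group which lifts
$\chi\bmod m$ extends uniquely to $\cG$. In particular, $\chi$ extends to
$\chi\colon\cG\to\Ga$. We denote the kernel by $\cN$. The groups $\cG_A$
and $\cN_A$ are defined in the same way, starting from $G_A$.

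The universal property has the following consequence. The completion of
the fundamental group of a finite graph of groups depends only on the
completed vertex groups and on the attaching maps into them. Moreover,
the attaching maps may be altered by conjugation; this alters the maps
from the vertex groups only by conjugation.

Each vertex has a Jordan decomposition $v=s_v\exp(x_v)$ in $\cG$, where
$x_v=\frac1m\log v^m$ and $s_v$ has finite order. Both factors commute
with everything that commutes with $v$. Hence
$v\mapsto s_v\exp(\lambda x_v)$ defines an action of $\GL_1$ on $\cG$,
preserving $\cN$. We call the resulting grading of Lie algebras the
\emph{level} grading. For living $v$, put $y_v=x_v/m_v$, so that
$\chi(y_v)=1$.

\begin{lemma}
\label{lem:ker}
If $N$ is finitely generated and all non-zero weights divide $m$, then
$\wh N$ is the identity component of $\cN$. In particular, if all weights
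are $0$ or $1$, then $\m(N)=\wh\kk_\chi$.
\end{lemma}

\begin{proof}
By \cite[Proposition 5.7]{PS}, the eigenvalues of the monodromy are
$m$-th roots of unity. Thus $G(m)=N\rtimes\Z$, with $\Z$ acting
unipotently on $H_1(N,\Q)$, and hence on all nilpotent quotients of
$\m(N)$. Therefore $\wh N\rtimes\Ga$ is prounipotent, and it has the
universal property of $\wh{G(m)}$.
\end{proof}

For each prime $p\mid m$, fix a generator $\varpi_p$ of the Sylow
$p$-subgroup of $Q$.

\begin{lemma}
\label{lem:sigma}
Let $q=p^k>1$ divide $m$, and let $C$ be a component of $\W_q$. There is
an element $\sigma_C\in\cG$ over $p^{k-1}\varpi_p$ which lies in
$\langle s_v\rangle$ for all $v\in C$. It commutes with all vertices of
$\st(C)$.
\end{lemma}

\begin{proof}
Since $p^k\nmid m_v$, the group $\langle s_v\rangle$ has a unique element
over $p^{k-1}\varpi_p$. For adjacent vertices of $C$ these elements
commute. They generate a finite group, and so they coincide.
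\end{proof}

\begin{lemma}
\label{lem:glue}
Let $\V=A_1\cup A_2$, with no edges between $A_1\setminus A_2$ and
$A_2\setminus A_1$. Suppose $A_1\cap A_2$ contains a living vertex $u$.
Then the images of $\cN_{A_1}$ and $\cN_{A_2}$ generate a dense subgroup
of $\cN$. Morphisms $\phi_i\colon\cN_{A_i}\to\cH$ to a $Q$-group that
agree on $\cN_{A_1\cap A_2}$ extend to $\cN$.
\end{lemma}

\begin{proof}
For $A=A_1$, $A_2$, $A_1\cap A_2$ or $\V$, the group $\cG_A$ is the
semidirect product of $\cN_A$ with $\{e^{\lambda y_u}\}$. This gives the
first claim.

For the second, we may assume $\cH$ is algebraic. Let $\cH[\lambda]$ be
the group of polynomial maps $\Ga\to\cH$, with $\Ga$ acting by
translation. Sending $g$ to the map
$\lambda\mapsto\phi_i(e^{\lambda y_u}ge^{-\lambda y_u})$ defines
homomorphisms $\cG_{A_i}\to\cH[\lambda]\rtimes\Ga$. These agree on
$G_{A_1\cap A_2}$, and so define a homomorphism on $G$. Since
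$\cH^\circ$ is unipotent, the degrees of the polynomials in its image are
bounded. Hence the image lies in an algebraic $Q$-group, and the map
extends to $\cG$. Now restrict to $\cN$ and evaluate at $\lambda=0$.
\end{proof}

\section{Arboreal graphs}
\label{sect:arb}

In this section, we reformulate conditions (T1) and (T2), and show that
two operations on graphs preserve them. We will often use the Helly
property: pairwise intersecting subtrees of a finite tree have a common
node.

\subsection{Tree models}
A \emph{tree model} for $\G$ (or $\G^*$) and $\W$ consists of a tree $T$
on $\cC$ and subtrees $T_x$, one for each vertex $x$, such that:
\begin{itemize}
\item $T_x=S(x)$ if $S(x)\neq\emptyset$, and $T_x$ is a single node
otherwise;
\item adjacent vertices have intersecting subtrees.
\end{itemize}
A tree model exists if and only if the graph is $\W$-arboreal. Indeed,
along a path of vertices with empty sets, the node $T_x$ is constant; so
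a model gives (T1) and (T2). Conversely, let $K$ be a component of the
subgraph $\{x\mid S(x)=\emptyset\}$. By (T2), the subtrees of its
neighbors meet pairwise, and we assign a common node to all of $K$.

For a connected set $K$, the union $T_K=\bigcup_{x\in K}T_x$ is a
subtree. It equals $S(K)=\bigcup_{x\in K}S(x)$ if this set is non-empty,
and is a single node otherwise.

\subsection{A linear test}
Let $E$ be the complex vector space with basis $\{e_C\}_{C\in\cC}$. For
$S\subset\cC$, let $E_S$ be the span of the differences $e_{C'}-e_C$,
with $C,C'\in S$.

\begin{lemma}
\label{lem:linear}
A family of subsets $S\subset\cC$ satisfies \textup{(T1)} if and only if
there are elements $\omega_C\in\bw^2E$ such that, for all $S$ in the
family and all $C,C'\in S$,
\begin{equation}
\label{eq:omega}
\omega_{C'}-\omega_C\equiv e_C\wedge e_{C'}\pmod{\bw^2E_S}.
\end{equation}
\end{lemma}

\begin{proof}
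View $\bw^2E$ as the space of $1$-chains of the complete graph on $\cC$,
with $\partial(e_C\wedge e_{C'})=e_{C'}-e_C$. Then $\bw^2E_S$ is the
space of cycles supported on $S$. Given a tree, let $\omega_C$ be the
path from a fixed root to $C$.

Conversely, define $\psi\colon E_\cC\to\bw^2E$ by
$\psi(e_{C'}-e_C)=\omega_{C'}-\omega_C$. On each $E_S$, this is a section
of $\partial$, with values in the chains supported on $S$. After changing
$\psi$ on a complement to $\sum_SE_S$, we have
$\partial\psi=\mathrm{id}$. By the Cauchy--Binet formula, there is a set
$T$ of $|\cC|-1$ edges for which the corresponding minors of both
$\partial$ and $\psi$ are non-zero. The first condition says that $T$ is
a spanning tree. The second implies that $E_S$ embeds in the span of the
edges of $T$ lying in $S$. Hence there are at least $|S|-1$ such edges,
and $S$ spans a subtree.
\end{proof}

Suppose $\pi$ is a retraction of $\cC$ onto a subset, with
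$\pi(S)\subset S$ for all $S$ in the family. Applying $\pi$ to
\eqref{eq:omega}, we see that the sets $\pi(S)$ inherit (T1).

\subsection{Two operations}

\begin{lemma}
\label{lem:double}
Suppose $\G$ is both $\W$-arboreal and $(\W\cup\U)$-arboreal. Let $K$ be
a connected set disjoint from $\st(\U)$, with $\lk(K)\subset\lk(C)$ for
some component $C$ of $\U$. Add to $\G$ a copy of $K$, joined to $\lk(K)$
in the same way as $K$, and add to $\W$ the copy of $\W\cap K$. Then the
new graph is arboreal for the new set.
\end{lemma}

\begin{proof}
Call a component $I$ of $\W$ \emph{inner} if $I\subset K$. An inner
component acquires a copy $I'$. Any other component $I$ extends to a
single new component, and we put $I'=I$. The new sets are $S(v)'$ at the
copy of $v\in K$, then $S(v)\cup S(v)'$ at $v\in\lk(K)$, and $S(v)$
elsewhere. Take a tree model for $\W$, and modify the sets $T_v$ by the
same formulas. Adjacent vertices still have intersecting sets. If there
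are no inner components, we are done, so assume there are some.

No inner component lies in $S(C)$. Every other member of $T_K=S(K)$ meets
$\lk(K)$, and so lies in $S(C)=T_C$. Root $T$ at the subtree $T_C$. For
each inner node $I\notin T_C$, with parent $J$, join $I'$ to $J'$. If an
inner node $I$ lies in $T_C$, then $S(C)=\emptyset$ and $T_C=\{I\}$; in
this case, join $I'$ to $I$. The result is a tree.

For $v\in K$, each edge of $T_v$ joins either two non-inner nodes, or an
inner node and its parent. Hence $T_v'$ is connected. For $v\in\lk(K)$,
the subtree $T_v$ meets $T_C$, so it contains the parent of each of its
nodes outside $T_C$. Hence $T_v\cup T'_v$ is connected.

It remains to check that $T_v\cup T_v'$ is a single node when
$v\in\lk(K)$ and $S(v)=\emptyset$. Since $T_v\subset T_C$, this can fail
only if $T_C$ is an inner node. In that case $\lk(K)$ misses $\W\cup\U$,
and the components of $\W\cup\U$ meeting $\st(K)$ are precisely the inner
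ones. Consider a tree model for $\W\cup\U$. Being adjacent to $\U$, the
vertex $v$ has a non-empty set there, which must meet the subtree of $K$.
Thus $v$ is adjacent to an inner component, contrary to
$S(v)=\emptyset$.
\end{proof}

\begin{lemma}
\label{lem:add}
Suppose $\G$ is $\W$-arboreal. Let $C_1$ and $C_2$ be disjoint connected
sets, such that every path from $C_1$ to $C_2$ meets
$D=\lk(C_1)\cap\lk(C_2)$. Add a vertex $t\notin\W$ with link $D$. Then the
new graph is $\W$-arboreal.
\end{lemma}

\begin{proof}
A component of $\W$ meets $D$ if and only if it lies in
$S(C_1)\cap S(C_2)$; so this intersection is $S(t)$. For $v\in D$, the
subtree $T_v$ meets both $T_{C_1}$ and $T_{C_2}$. If $S(t)\ne\emptyset$,
then $S(t)=T_{C_1}\cap T_{C_2}$, and this subtree meets $T_v$ by the
Helly property. Otherwise, $T_{C_1}$ and $T_{C_2}$ share at most one
node. The node of $T_{C_1}$ nearest to $T_{C_2}$ then lies in every such
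$T_v$, and we take it as $T_t$.
\end{proof}

\section{Obstructions to $1$-formality}
\label{sect:obs}

Here we prove the forward implication of \eqref{eq:main}. Throughout this
section, $N$ is finitely generated and $1$-formal, and $m$ is the least
common multiple of the non-zero weights.

\subsection{The second Betti number}

\begin{prop}
\label{prop:b2}
We have $b_2(N)<\infty$.
\end{prop}

\begin{proof}
The map $v\mapsto\exp(x_v)$ defines a section of $\wh{G(m)}\to\wh G$,
compatible with $\chi$. By Lemma \ref{lem:ker}, $\wh\kk_\chi$ is a
retract of $\m(N)$. The latter is finitely presented, so its second
continuous cohomology is finite-dimensional. The same is then true of
$\wh\kk_\chi$, and Lemma \ref{lem:lie} applies.
\end{proof}

Thus (F) holds. Fix $d\ge2$, and put $\W=\W_d$. To show that $\G^*$ is
$\W$-arboreal, we may assume $|\cC|\ge2$, which forces $d\mid m$. Extend
scalars to $\C$, and write $\n$ for the Lie algebra of $\cN$, with level
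pieces $\n_i$.

\subsection{The Euler derivation}
The subgroup of $\cN$ fixed by $\GL_1$ contains all the $s_v$, so it maps
onto $Q$. Choose a lift of $Q$ to this subgroup; then
$\cN=\exp(\n)\rtimes Q$.

By $1$-formality, $\n$ has a derivation $\delta$ inducing the identity on
$\n/[\n,\n]$. Averaging over the reductive group $Q\times\GL_1$ in each
nilpotent quotient, we may assume $\delta$ commutes with this group. Then
$\delta$ preserves levels, and extends to an infinitesimal automorphism
of $\cN$ fixing $Q$. Let $c\colon\cN\to\n$ be the corresponding cocycle.
We have $c(s_v)\in\n_0$, and, for $g\in\cN$, $z,\xi\in\n$ and $k\in Q$,
\begin{equation}
\label{eq:euler}
\delta(\Ad_gz)=\Ad_g\delta z+[c(g),\Ad_gz],\qquad
c(e^\xi k)\equiv\xi\pmod{[\n,\n]}.
\end{equation}

\subsection{A test group}
Let $\cH_0$ be the group of matrices
\[
g=\begin{pmatrix}1&\alpha&\gamma\\0&\tau&\beta\\0&0&1\end{pmatrix},
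\qquad \tau^d=1,\quad\alpha,\beta\in E,\quad\gamma\in E\otimes E,
\]
where entries in $E$ are multiplied by the tensor product. It acts
affinely on $E$ in two ways: $g\cdot e=\tau e+\beta$ and
$g*e=\tau^{-1}(e+\alpha)$. For $C\in\cC$, let $R_C(\tau)$ be the matrix
with
\[
\alpha=(\tau-1)e_C,\qquad\beta=(1-\tau)e_C,\qquad
\gamma=(1-\tau)e_C\otimes e_C .
\]
Then $R_C$ is a homomorphism, and $R_C(\tau)$ fixes $e_C$ in both
actions. Consider the following vector-valued functions on $\cH_0$:
\[
r_C=g\cdot e_C,\quad r'_C=g*e_C,\quad
\kappa_C=\gamma+\alpha\otimes e_C,\quad
\kappa'_C=r'_C\otimes\beta-\gamma .
\]
Direct computation shows that all four are right-invariant under $R_C$,
and that
\begin{equation}
\label{eq:kappa}
\kappa_C+\kappa_C'=r'_C\otimes r_C-e_C\otimes e_C .
\end{equation}

For a vertex $x$ of $\G^*$, let $\cO_x$ be the algebra of regular
functions on $\cH_0$ that are right-invariant under all $R_C$ with
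$C\in S=S(x)$. The functions
\begin{equation}
\label{eq:funs}
r_C,\ r'_C\bmod E_S,\qquad\kappa_C\bmod E\otimes E_S,\qquad
\kappa_C'\bmod E_S\otimes E
\end{equation}
do not depend on the choice of $C\in S$. Hence their coordinates lie in
$\cO_x$.

Let $M_x$ be the linear dual of $\cO_x$, with $\cH_0$ acting by
$(ga)(f)=a(f(g\,\cdot))$. Let $\epsilon_x\in M_x$ be evaluation at the
identity. It is fixed by $R_C$ for $C\in S(x)$. Orient the edges of
$\G^*$, and for an edge $xx'$ let $J_{xx'}\subset\cO_x\otimes\cO_{x'}$ be
the kernel of multiplication. Put
\[
M=\bigoplus_xM_x,\qquad
M'=\bigoplus_x(\bw^2\cO_x)^\vee\oplus\bigoplus_{xx'}J_{xx'}^\vee .
\]
We make $M\oplus M'$ into a Lie algebra, with $M'$ central, as follows.
The bracket of $a,a'\in M$ has components $a_x\wedge a'_x$, and the
restrictions of $a_x\otimes a'_{x'}-a'_x\otimes a_{x'}$ to $J_{xx'}$.
Note that the elements $\epsilon_x$ commute with each other. Set
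\[
\cH=\exp(M\oplus M')\rtimes\cH_0,
\]
with $\cH_0$, $M$, $M'$ in levels $0$, $1$, $2$. Fix a primitive $d$-th
root of unity $\zeta$. Pulling back along $k\mapsto\zeta^k$ turns $\cH$
into a $Q$-group. Put $R(v)=R_C(\zeta^{m_v})$ if $v\in C\in\cC$, and
$R(v)=1$ if $v\notin\W$.

\begin{lemma}
\label{lem:phi}
There is a level-preserving morphism $\phi\colon\cN\to\cH$ such that
$\phi(s_v)=R(v)$ for all $v$, $\phi(x_w)=\epsilon_w$ for dead $w$, and
$\phi(y_u-y_v)=\epsilon_{(u,B)}-\epsilon_{(v,B)}$ for each edge $uv$ of a
block $B$.
\end{lemma}

\begin{proof}
Let $B^+$ consist of $B$ and the dead vertices with at least two
neighbors in $B$. For living $v$, let $v^+$ consist of $v$ and its dead
neighbors. Place these sets at the nodes of the incidence tree of blocks
and living vertices. By (F2) and (F3), each edge of $\G$ lies in one of
the sets, and the sets containing a given vertex form a subtree.

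Send each dead vertex $w$ to $\exp(\epsilon_w)$. On $G_{B^+}$, send
$v\in B$ to $\exp(m_v\epsilon_{(v,B)})R(v)$. On $G_{v^+}$, send $v$ to
$R(v)$. These assignments respect the commutation relations. The induced
maps preserve levels, and agree on $\cN_{v^+\cap B^+}$, which is
generated by $s_v$ and dead vertices. Now apply Lemma \ref{lem:glue}
repeatedly along the tree.
\end{proof}

The finite group $\phi(Q)\subset\cH_0$ has a fixed point $b\in E$ for the
first affine action, and a fixed point $b'$ for the second. Call an edge
of $\G^*$ \emph{regular}, unless it joins the two ends of a bridge.

\begin{lemma}
\label{lem:frames}
There are functionals $a_x\in M_x$, with $a_x(1)=0$, having the following
properties.
\begin{enumerate}
\item \label{a1} For each regular edge $xx'$, the functional
$a_x\otimes\epsilon_{x'}+\epsilon_x\otimes a_{x'}$ vanishes on $J_{xx'}$.
\item \label{a2} For each $C\in S(x)$, there is a $d$-th root of unity
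$\eta\ne1$ such that $a_x-R_C(\eta)a_x$ is differentiation along a
tangent vector to $\cH_0$ at the identity, with
$\beta=(\eta-1)(b-e_C)$ and $\alpha=(\eta^{-1}-1)(b'-e_C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x=w$ is dead, let $z=x_w$. If $x=(u,B)$, let $z=y_u-y_{u'}$, where
$u'$ is a neighbor of $u$ in $B$. In both cases $z\in\n_1$, so
$\phi(\delta z)\in M$. Let $a_x$ be the $M_x$-component of
$\phi(\delta z)$, corrected by a multiple of $\epsilon_x$ so that
$a_x(1)=0$. Whenever $z,z'\in\n_1$ commute, we have
\begin{equation}
\label{eq:comm}
[\phi\delta z,\phi z']+[\phi z,\phi\delta z']=0 .
\end{equation}

We first check that $a_x$ does not depend on $u'$. For a triangle
$uu'u''$ in $B$, take $z=y_u-y_{u'}$ and $z'=y_u-y_{u''}$. The component
of \eqref{eq:comm} in $(\bw^2\cO_x)^\vee$ says that
$(\phi\delta z-\phi\delta z')_x\wedge\epsilon_x=0$. So $u'$ and $u''$
give the same $a_x$. The claim follows, since the link of $u$ in $B$ is
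connected.

\eqref{a1} We choose commuting elements $z,z'$ defining $a_x,a_{x'}$,
with $(\phi z)_{x'}=0$ and $(\phi z')_x=0$.
\begin{itemize}
\item For two dead vertices $w,w'$, take $x_w$ and $x_{w'}$.
\item For $(u,B)$ and $w$, take $y_u-y_{u'}$ and $x_w$, with $u'\in B$
adjacent to both $u$ and $w$. Such a vertex exists by (F2).
\item For $(u,B)$ and $(v,B)$, take $y_u-y_{u'}$ and $y_v-y_{u'}$, where
$uvu'$ is a triangle in $B$.
\end{itemize}
The component of \eqref{eq:comm} in $J_{xx'}^\vee$ is the desired
identity.

\eqref{a2} Choose a vertex $v\in C$ that witnesses $C\in S(x)$, and put
$\eta=\zeta^{m_v}$. We may choose $z$ to be fixed by $s_v$: when
$x=(u,B)$ and $v\neq u$, take $u'=v$. By \eqref{eq:euler},
$\delta z-\Ad_{s_v}\delta z=[c(s_v),z]$. Hence $a_x-R_C(\eta)a_x$ is
differentiation along the vector $\phi(c(s_v))$.

Write $s_v=e^\xi k$, with $k\in Q$. By \eqref{eq:euler}, this vector has
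the same coordinates $\alpha,\beta$ as $\phi(\xi)$. Since $\phi(k)$ fixes
$b$ and $b'$ in the respective actions, these coordinates are
$\beta=R_C(\eta)\cdot b-b$ and $\alpha=R_C(\eta)*b'-b'$, as claimed.
\end{proof}

Applying \eqref{a1} to $f\otimes1-1\otimes f$, we see that $a_x=a_{x'}$
on $\cO_x\cap\cO_{x'}$ for each regular edge. Applying \eqref{a2} to
$r_C$ and $r_C'$, we get, for $C\in S(x)$,
\begin{equation}
\label{eq:first}
a_x(r_C)\equiv e_C-b,\qquad a_x(r'_C)\equiv e_C-b'\pmod{E_{S(x)}} .
\end{equation}

\subsection{The path condition}

\begin{prop}
\label{prop:T2}
The graph $\G^*$ satisfies \textup{(T2)}.
\end{prop}

\begin{proof}
Let $x_0,\dots,x_n$ be a shortest path violating (T2). The two ends of a
bridge have the same set $S$, and the same dead neighbors in $\G^*$.
Hence all edges of the path are regular.

Pick $C\in S(x_0)$ and $C'\in S(x_n)$. Choose a linear form $\ell$ on $E$
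which is $0$ on the basis vectors indexed by $S(x_0)$, and $1$ on those
indexed by $S(x_n)$. Put $f=\ell(r_C)$ and $f'=\ell(r_{C'})-1$. Both
functions vanish at the identity. We have $f\in\cO_{x_i}$ for $i<n$, and
$f'\in\cO_{x_n}$. Moreover, $1+f'-f=\tau$.

For a polynomial $F$, put $a(F)=a_{x_0}(F(f))=a_{x_{n-1}}(F(f))$ and
$a'(F)=a_{x_n}(F(f'))$. Lemma \ref{lem:frames}\eqref{a1}, applied to the
last edge, gives
\begin{equation}
\label{eq:poly}
a(P(X,0))+a'(P(0,Y))=0,\quad\text{for all multiples $P$ of }
(1+Y-X)^d-1 .
\end{equation}

We claim that $a$ vanishes on the ideal $(X^2)$. Left translation by
$R_C(\eta)$ multiplies $f$ by $\eta$. By Lemma
\ref{lem:frames}\eqref{a2}, the restriction of $a$ to $(X^2)$ is thus
invariant under $X\mapsto\eta X$. By \eqref{eq:poly}, $a$ vanishes on all
multiples of $F_0=X((1-X)^d-1)$. Hence it vanishes on the ideal generated
by the polynomials $F_0(\eta^jX)$. Now $F_0$ has a double root at $0$,
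and its other roots have positive real part. Each orbit of
$\langle\eta\rangle$ sums to zero, so none consists of such roots. The
ideal is therefore $(X^2)$, which proves the claim.

In the same way, $a'$ vanishes on $(Y^2)$. Taking $P=(1+Y-X)^d-1$ in
\eqref{eq:poly}, we get $a(X)=a'(Y)$. On the other hand, \eqref{eq:first}
gives $a(X)=-\ell(b)$ and $a'(Y)=1-\ell(b)$, a contradiction.
\end{proof}

\subsection{The tree condition}

\begin{prop}
\label{prop:T1}
The graph $\G^*$ satisfies \textup{(T1)}.
\end{prop}

\begin{proof}
Suppose $C\in\cC$ meets a block $B$. Choose $v\in C\cap B$, and put
$a_{C,B}=a_{(v,B)}$. This functional is defined on all $R_C$-invariant
functions. If $B$ is not a bridge, it does not depend on $v$, because
$C\cap B$ is connected.

Let $y$ be a vertex of $\G^*$ whose set $S=S(y)$ has at least two
elements. Say that $(C,B)$ is \emph{attached} to $y$ if $y$ is adjacent
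to $(v,B)$, for some $v\in C\cap B$. By (F2), every $C\in S$ occurs in an
attached pair. The edge in question is regular; and if $B$ is a bridge,
then $y$ is dead, and adjacent to both its ends. Thus Lemma
\ref{lem:frames}\eqref{a1} shows that $a_{C,B}=a_y$ on $\cO_y$. Applied
to $fh\otimes1-f\otimes h$, it also shows that $a_{C,B}$ obeys the
Leibniz rule on products $fh$ with $h\in\cO_y$.

Put $L_{C,B}=\frac12\big(a_{C,B}(\kappa_C)+b'\otimes e_C\big)$, and let
$(C,B)$ and $(C',B')$ be attached to $y$. By \eqref{eq:funs},
\[
L_{C',B'}-L_{C,B}\in E\otimes E_S .
\]
Next, work modulo $E_S\otimes E$. By \eqref{eq:kappa}, \eqref{eq:funs},
\eqref{eq:first}, and the Leibniz rule,
\[
a_{C,B}(\kappa_C)\equiv(e_C-b')\otimes e_C+e_C\otimes(e_C-b)
-a_y(\kappa'_C),
\]
where the last term does not depend on $C\in S$. Hence
\[
L_{C',B'}-L_{C,B}\equiv e_C\otimes(e_{C'}-e_C)\pmod{E_S\otimes E}.
\]
Since both sides lie in $E\otimes E_S$, the congruence holds modulo
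$E_S\otimes E_S$. The images $\omega_{C,B}\in\bw^2E$ of the tensors
$L_{C,B}$ therefore satisfy
\begin{equation}
\label{eq:pins}
\omega_{C',B'}-\omega_{C,B}\equiv e_C\wedge e_{C'}\pmod{\bw^2E_S},
\end{equation}
for any two pairs attached to $y$.

We now deduce (T1) from (F2) and \eqref{eq:pins}, by induction on the
number of blocks. If no cut vertex of $\G_0$ lies in $\W$, then each $C$
meets only one block, and Lemma \ref{lem:linear} applies.

Otherwise, write $\G_0=\Lambda_1\cup\Lambda_2$, where each $\Lambda_i$ is
a connected union of blocks, and $\Lambda_1\cap\Lambda_2$ is a single
vertex, lying in some $C_0\in\cC$. Let $\cC_i$ be the set of components
meeting $\Lambda_i$. Let $\pi_i\colon\cC\to\cC_i$ be the retraction
sending all other components to $C_0$. By (F2), each $S(y)$ either lies
in one of the $\cC_i$, or contains $C_0$.

Consider the graph spanned by $\Lambda_i$ and the dead vertices adjacent
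to it. Its sets are the $\pi_iS(y)$, and the elements $\pi_i\omega_{C,B}$
with $B\subset\Lambda_i$ satisfy \eqref{eq:pins} for it. By induction, we
get trees on $\cC_1$ and $\cC_2$. They share only the node $C_0$, and
their union is the required tree.
\end{proof}

\section{Malcev completions of finite cyclic covers}
\label{sect:covers}

In this section, $m\ge1$ is arbitrary. Assuming $\G$ is arboreal, we
identify $\wh{G(m)}$ with the completion of a right-angled Artin group.
For later use, we also keep track of certain subgroups.

\subsection{Marked sets}
A \emph{marked set} $Z$ consists of one living vertex and a set $D$ of
dead neighbors of that vertex. Note that $N_Z=G_D$. A homomorphism from
$N_Z$ to the group of a weighted graph $\G'$, or to its completion, is
\emph{standard} if it is induced by an isomorphism of $Z$ onto a marked
set of $\G'$, matching the living vertices.

Given a finite family $\cM$ of marked sets, let $\G^\cM$ be obtained from
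$\G$ by adding, for each $Z\in\cM$, a dead vertex with link $Z$. We call
the new vertices \emph{markers}.

\begin{prop}
\label{prop:cover}
Suppose $\G^\cM$ is $\W_d$-arboreal for all divisors $d\ge2$ of $m$. Then
there are a graph $\G'$, an epimorphism $\chi'\colon G_{\G'}\to\Z$, and
an isomorphism $\Psi\colon\wh{G(m)}\to\wh G_{\G'}$ such that:
\begin{enumerate}
\item $\chi=m\,\chi'\circ\Psi$, and all non-zero weights of $\G'$ are of
the form $m_v/\gcd(m_v,m)$.
\item For $Z\in\cM$ and $g\in\cG$, the map $w\mapsto\Psi(gwg^{-1})$ on
$N_Z$ is conjugate to a standard map.
\end{enumerate}
\end{prop}

The proof is by induction on $m$, the case $m=1$ being trivial. It
occupies the rest of the section.

\subsection{Removing a prime}
Let $p$ be a prime dividing $m$, and put $\U=\W_p$. Fix a tree model for
$\G^\cM$ and $\U$. For a component $C$ of $\U$, put
$\V_C=\{v\in\V\mid C\in T_v\}$. Then $\V_C\cap\U=C$. For an edge $e=CC'$
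of $T$, the set $D_e=\V_C\cap\V_{C'}$ equals $\lk(C)\cap\lk(C')$, and
separates $C$ from $C'$. The group $G$ is the amalgam of the groups
$G_{\V_C}$ along the groups $G_{D_e}$, in the pattern of $T$.

Define a graph $\G^\sharp$ in two steps.
\begin{itemize}
\item Replace each set $\V_C\setminus\st(C)$ by $p$ copies, all joined to
$\lk(C)$ in the same way as the original. Denote the copies of $v$ by
$v^{(0)}=v,\dots,v^{(p-1)}$. For $v\in\st(C)$, put $v^{(j)}=v$.
\item For each edge $e$ of $T$ and each $1\le j<p$, add a dead vertex
$t_{e,j}$ with link $D_e$.
\end{itemize}
A vertex $v\in\U$ keeps the weight $m_v$, and the copies of $v\notin\U$
get the weight $m_v/p$. These weights define an epimorphism
$\chi^\sharp$.

Let $\cG^\sharp$ be the completion of $G_{\G^\sharp}$ relative to
$\Z/(m/p)\Z$, which we identify with $pQ$. Let $\cG(p)\subset\cG$ be the
preimage of $pQ$. It is the relative completion of $G(p)$. Let $\sigma_C$
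be the elements from Lemma \ref{lem:sigma}, for $q=p$.

\begin{lemma}
\label{lem:prime}
There is an isomorphism $\Phi\colon\cG^\sharp\to\cG(p)$, with
$\chi\circ\Phi=p\chi^\sharp$, given by
\[
v\mapsto v^p\ \ (v\in\U),\qquad
v^{(j)}\mapsto\sigma_C^jv\sigma_C^{-j}\ \ (v\in\V_C\setminus C),\qquad
t_{CC',j}\mapsto\sigma_C^j\sigma_{C'}^{-j}.
\]
\end{lemma}

\begin{proof}
The relations are respected, since $\sigma_C$ commutes with $\st(C)$.

First suppose that $\U=C$ is connected; in this part, $\chi$ need not be
onto. As in Lemma \ref{lem:sigma}, there is an element
$\sigma'\in\cG^\sharp$ over $p\varpi_p$ which lies in
$\langle s_v\rangle$ for all $v\in C$. It commutes with $\st(C)$, and
$\Phi(\sigma')=\sigma_C^p$. Define an endomorphism $\theta$ of
$\cG^\sharp$ by fixing $\st(C)$, and sending
\[
v^{(j)}\mapsto v^{(j+1)}\ \ (j<p-1),\qquad
v^{(p-1)}\mapsto\sigma'v^{(0)}\sigma'^{-1}.
\]
Then $\theta$ fixes $\sigma'$, and $\theta^p$ is conjugation by
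$\sigma'$. Hence $\cG^\sharp$ has index $p$ in a group $\mathcal E$,
obtained by adjoining an element $\sigma$ which acts by $\theta$ and
satisfies $\sigma^p=\sigma'$. This is a $Q$-group, with $\sigma$ lying
over $\varpi_p$. The map $\Phi$ extends to $\mathcal E\to\cG$, by
$\sigma\mapsto\sigma_C$.

For $v\in C$, the closed abelian subgroup of $\mathcal E$ generated by
$v$ and $\sigma$ maps isomorphically onto the closure of
$\langle v\rangle$ in $\cG$. Indeed, each is the product of $\Ga$ and a
finite group that maps isomorphically onto $m_vQ$. Send $v\in C$ to its
preimage in this subgroup, and any other vertex $v$ to $v^{(0)}$. This
defines a morphism $\cG\to\mathcal E$, which takes $\sigma_C$ to $\sigma$
and is inverse to $\Phi$.

In general, apply Bass--Serre theory \cite{Se} to $G(p)\subset G$. Each
$G_{\V_C}$ maps onto $\Z/p\Z$, while each $G_{D_e}$ lies in $G(p)$. Thus
$G(p)$ is the fundamental group of a graph of groups, with vertex groups
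$G_{\V_C}(p)$, and with $p$ edges for each edge $e=CC'$ of $T$. The
$j$-th edge carries $G_{D_e}$, attached through conjugation by elements
$g_j\in G_{\V_C}$ and $g'_j\in G_{\V_{C'}}$ lying over $j\varpi_p$ modulo
$p$. We take $g_0=g_0'=1$; the other edges have stable letters
$g_jg_j'^{-1}$.

After completing the vertex groups, we may replace $g_j$ and $g_j'$ by
$\sigma_C^j$ and $\sigma_{C'}^j$. These centralize $D_e$. So all
attaching maps become inclusions, and the stable letters become
$\sigma_C^j\sigma_{C'}^{-j}$. The connected case identifies the completed
vertex groups, and we obtain the defining presentation of $\cG^\sharp$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cover}]
A marker has only one living neighbor, so its subtree is a single node.
Hence each $Z\in\cM$ lies in some $\V_C$, and has copies $Z^{(j)}$ in
$\G^\sharp$. Applying the above construction to $\G^\cM$ produces
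$(\G^\sharp)^{\cM^\sharp}$, where $\cM^\sharp$ is the family of these
copies. We check that this graph satisfies the hypothesis for $m/p$.

Let $d\ge2$ divide $m/p$. Put $\W=\W_{pd}$ if $p\mid d$, and $\W=\W_d$
otherwise. In both cases $\W\cup\U=\W_{pd}$, and the set $\W_d$ of
$\G^\sharp$ consists of the copies of the vertices in $\W$. Add the
copies one connected component at a time. Lemma \ref{lem:double}, applied
to $\W$ and to $\W\cup\U$, shows that the graph remains arboreal for both
sets at each step. Then add the vertices $t_{e,j}$, using Lemma
\ref{lem:add}.

By induction, the proposition holds for
$(\G^\sharp,\chi^\sharp,\cM^\sharp)$ and $m/p$. Compose the resulting
isomorphism with $\Phi^{-1}$. Property (1) follows, because the ratio
$m_v/\gcd(m_v,m)$ is unchanged by the construction. For (2), write
$g=h\sigma_C^j$, with $h\in\cG(p)$ and $0\le j<p$. Then
$gwg^{-1}=h\Phi(w^{(j)})h^{-1}$ for dead $w\in Z$, and we apply the
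induction hypothesis to $Z^{(j)}$.
\end{proof}

\section{Splittings along living cut vertices}
\label{sect:cuts}

An Artin kernel may be $1$-formal even though $\G$ itself is not
arboreal. In this section, we reduce the general case to Proposition
\ref{prop:cover}, by splitting $N$ along cut vertices of $\G_0$. We
assume (F) throughout.

\subsection{Two combinatorial lemmas}

\begin{lemma}
\label{lem:nocut}
Suppose $\G^*$ is $\W$-arboreal, and no living vertex outside $\W$
separates two vertices of $\W$ in $\G_0$. Then $\G$ is $\W$-arboreal.
\end{lemma}

\begin{proof}
For living $v\notin\W$, the set $\W$ lies in one component of
$\G_0\setminus v$. Let $B_v$ be the block joining $v$ to that component.
Then $S(v)=S(v,B_v)$, and (T1) follows.

Take a shortest path in $\G$ violating (T2). It is an induced path, and
it avoids $\W$. Let $v$ be a living vertex on it. Let $R$ consist of the
living vertices that $v$ separates from $\W$, together with the dead
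vertices whose living neighbors are all among these or equal to $v$.
Vertices of $R$ have empty sets, so the ends of the path are not in $R$.
By (F2) and (F3), $\lk(R)\subset\st(v)$.

If the path met $R$, it would enter and leave $R$ at two non-consecutive
vertices of $\st(v)$. As the path is induced, these would be the two
neighbors of $v$ on it, forcing $v\in R$. So the path avoids $R$.
Consequently, a living neighbor $v'$ of $v$ on the path lies in $B_v$,
and by symmetry $B_{v'}=B_v$. By (F2), a dead neighbor of $v$ on the path
is adjacent to $(v,B_v)$ in $\G^*$. Thus $v\mapsto(v,B_v)$ lifts the path
to one violating (T2) in $\G^*$, a contradiction.
\end{proof}

A \emph{cut} is a decomposition $\V=A_1\cup A_2$, with no edges between
$A_1\setminus A_2$ and $A_2\setminus A_1$, such that
$A_1\cap A_2=\{u\}\cup D$ is a marked set with living vertex $u$. The cut
is \emph{full} if $D\subset\lk(C_1)\cap\lk(C_2)$, for some non-empty
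connected sets of living vertices $C_1\subset A_1\setminus A_2$ and
$C_2\subset A_2\setminus A_1$.

\begin{lemma}
\label{lem:cut}
Suppose $\G^*$ is $\W$-arboreal. Let $\G_0=\Lambda_1\cup\Lambda_2$ be a
union of two subgraphs that both meet $\W$ and intersect in a single
vertex outside $\W$. Then there are components $C_i\subset\Lambda_i$ of
$\W$, and a full cut whose set $D$ consists of all dead vertices of
$\lk(C_1)\cap\lk(C_2)$.
\end{lemma}

\begin{proof}
In a tree model for $\G^*$, choose an edge $e=C_1C_2$ with
$C_i\subset\Lambda_i$. No block meets both components, so the vertices
$x$ with $e\subset T_x$ are the dead common neighbors of $C_1$ and $C_2$.
Call this set $D$. For any other vertex $x$ of $\G^*$, the subtree $T_x$
lies on one side of $e$, labeled $1$ or $2$. Adjacent vertices outside
$D$ have the same side. Thus each block has a side, and blocks sharing a
vertex of $\W$ have the same side.

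Along the chain of blocks from $C_1$ to $C_2$, the side changes from $1$
to $2$ at some vertex $u\notin\W$. Give each component of
$\G_0\setminus u$ the side of the block joining it to $u$. Then $C_i$
lies in a component of side $i$, and $D\subset\lk(u)$ by (F2). Let $A_i$
consist of:
\begin{itemize}
\item the set $\{u\}\cup D$, and the components of side $i$;
\item the dead neighbors of $u$ of side $i$;
\item the dead vertices whose living neighbors all lie in one component
of side $i$.
\end{itemize}

Let $w\notin D$ be dead, with a neighbor in a component of side $i$. If
$w$ is not adjacent to $u$, then $w\in A_i$, by (F2). If it is, then by
(F2) it is adjacent to $(u,B)$, where $B$ joins that component to $u$; so
again $w\in A_i$. By (F3), two adjacent dead vertices outside $D$ either
have a common neighbor in some component, or are both adjacent to $u$. In
either case they lie in the same $A_i$. Hence $(A_1,A_2)$ is a full cut.
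\end{proof}

\subsection{Reduction to weights $0$ and $1$}

\begin{prop}
\label{prop:reduce}
Suppose $(\G^\cM)^*$ is $\W_d$-arboreal for all $d\ge2$. Then there are a
finitely generated Artin kernel $N'$, with all weights $0$ or $1$, and an
isomorphism $\Psi\colon\wh N\to\wh{N'}$. Moreover, for $Z\in\cM$ and
$g\in G$, the map $w\mapsto\Psi(gwg^{-1})$ on $N_Z$ is conjugate in
$\wh{N'}$ to a standard map.
\end{prop}

\begin{proof}
We use induction on the number of living vertices. Let $m$ be the least
common multiple of the non-zero weights. Note that $\G^\cM$ satisfies
(F).

\smallskip\noindent\emph{Step 1: the unsplit case.}
Suppose Lemma \ref{lem:nocut} applies to $\G^\cM$ and $\W_d$, for all
$d$. Proposition \ref{prop:cover} and Lemma \ref{lem:ker} give
$\m(N)\cong\wh\kk_{\chi'}$, where $\chi'$ has weights $0$ and $1$. This
Lie algebra is finitely generated. By Lemma \ref{lem:lie}, so is the
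group $N'=N_{\chi'}$, and thus $\wh\kk_{\chi'}=\m(N')$. The conjugating
elements may be taken in $\wh{N'}$, since the living vertex of a marked
set centralizes that set.

\smallskip\noindent\emph{Step 2: choice of a cut.}
Otherwise, $\G^\cM$ has a full cut, by Lemma \ref{lem:cut}. Choose one,
$(A_1,A_2)$, with $A_1\cap A_2=Z_0=\{u\}\cup D$ and $|D|$ minimal. It has
the following property.
\begin{enumerate}
\item[$(*)$] If $u\notin\W_d$ and $\W_d$ meets both $A_1$ and $A_2$, then
there are components $C_i\subset A_i$ of $\W_d$ with
$D\subset\lk(C_1)\cap\lk(C_2)$.
\end{enumerate}
Indeed, apply Lemma \ref{lem:cut} with $\Lambda_i=A_i\cap\G_0$. The dead
common neighbors of $C_1$ and $C_2$ lie in $D$, and by minimality they
exhaust it.

Since the cut is full, $D$ contains no markers. Let $\G_i$ be the
subgraph of $\G$ on $A_i\cap\V$. Let $\cM_i$ consist of $Z_0$ and the
sets in $\cM$ whose markers lie in $A_i$. Each $\G_i$ satisfies (F), and
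has fewer living vertices than $\G$. Divide its weights by their greatest
common divisor, $n_i$. Its sets $\W_d$ then become $\W_{dn_i}\cap A_i$.

\smallskip\noindent\emph{Step 3: the two halves are arboreal.}
By symmetry, it is enough to treat $i=1$. Put $\W=\W_{dn_1}$. The split
graph of $\G_1^{\cM_1}$ is an induced subgraph of $(\G^\cM)^*$, together
with the marker $t$ of $Z_0$, whose neighbors there form the set $D$.

Suppose $\W$ misses $A_2$. Then the sets $S(x)$ are unchanged, and
$S(t)=\emptyset$. By fullness and (F2), some vertex $(u,B)$ with
$B\subset A_2$ is adjacent to all of $D$. Its set is empty, and it can
replace $t$ in any path. So (T1) and (T2) hold.

Suppose $\W$ meets $A_2$. Then some component $C_0$ meeting $A_1$ is
adjacent to every vertex of $D$: take the one containing $u$ if $u\in\W$,
and use $(*)$ if not. Let $\pi$ send the components missing $A_1$ to
$C_0$, and fix the others. For $x\ne t$, the new set is
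$\pi S(x)\subset S(x)$, while $S(t)\subset\{C_0\}$. Now (T1) follows from
the remark after Lemma \ref{lem:linear}. Condition (T2) is inherited by
paths avoiding $t$. It holds for the remaining paths, since the sets of
all neighbors of $t$ contain $C_0$.

By induction, there are isomorphisms $\wh N_i\cong\wh{N_i'}$ as in the
statement, where $N_i$ is the Artin kernel of $\G_i$, and $N_i'$ is that
of some graph $\G_i'$.

\smallskip\noindent\emph{Step 4: the centralizer of $D$.}
Let $\cG_i$ be the relative completion of $G_{\G_i}$, and let $Q_i=n_iQ$
be its image in $Q$. Put $Q_u=m_uQ$. Let $Q_i'$ be the image in $Q$ of
the centralizer of $D$ in $\cG_i$, so that
$Q_u\subset Q_i'\subset Q_i$. We claim that a character $\rho$ of $Q$
which is trivial on $Q_u$, and non-trivial on both $Q_1$ and $Q_2$, is
non-trivial on both $Q_1'$ and $Q_2'$.

Let $d$ be the order of $\rho$. Then $u\notin\W_d$, and there are prime
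powers $q_1,q_2$ dividing $d$ such that $\W_{q_i}$ meets $A_i$. If some
$\W_{q_i}$ meets both $A_1$ and $A_2$, put $d'=q_i$. If not, put
$d'=\lcm(q_1,q_2)$, so that $\W_{d'}\cap A_i=\W_{q_i}$. In either case,
$(*)$ applies to $d'$, and each resulting $C_i$ is a component of $\W_q$,
for some prime power $q\mid d$. The element $\sigma_{C_i}\in\cG_i$ from
Lemma \ref{lem:sigma} centralizes $D$, and $\rho$ is non-trivial on its
image. This proves the claim.

Let $\cY$ be the bipartite graph with vertex set $Q/Q_1\sqcup Q/Q_2$ and
edge set $Q/Q_u$. Define $\cY'$ in the same way, using $Q_1'$ and $Q_2'$.
The cycle space of $\cY$ is the sum of those characters in $\C[Q/Q_u]$
that are non-trivial on both $Q_1$ and $Q_2$, and likewise for $\cY'$. By
the claim, the two graphs have the same cycles. Hence:
\begin{enumerate}
\item[$(**)$] Two edges that meet at a vertex of an embedded cycle in
$\cY$, and belong to that cycle, also meet over that vertex in $\cY'$.
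\end{enumerate}

\smallskip\noindent\emph{Step 5: gluing.}
We have $G=G_{\G_1}*_{G_{Z_0}}G_{\G_2}$. By Bass--Serre theory, $N$ is
the fundamental group of a graph of groups over $\cY$. The vertex groups
are conjugates of $N_1$ and $N_2$, and the edge groups are copies of
$N_{Z_0}=G_D$. Once a vertex group is identified with $N_i$, the
attaching maps take the form $w\mapsto gwg^{-1}$, with $g\in G_{\G_i}$.

Two edges with the same endpoint in $\cY'$ correspond to elements $g$
whose images in $Q$ agree modulo $Q_i'$. By Lemma \ref{lem:ker},
$\cG_i/\wh N_i=Q_i\times\Ga$, and the centralizer of $D$ maps onto
$Q_i'\times\Ga$. So these two attaching maps are conjugate in $\wh N_i$.

By Step 3 and \S\ref{subsec:rel}, $\wh N$ is therefore the completion of
the fundamental group $N'$ of a graph of groups over $\cY$, with vertex
groups $N_1'$ and $N_2'$. Its attaching maps are standard, and each is
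given by an embedding of $Z_0$ that depends only on the endpoint of the
edge in $\cY'$.

Choose a spanning tree in $\cY$. Take a copy of $\G_1'$ or $\G_2'$ for
each vertex, and glue these graphs along the copies of $Z_0$ given by the
edges of the tree. Each copy of $Z_0$ contains a vertex of weight $1$. So
the Artin kernel of the glued graph is the amalgam of the vertex groups
over the tree.

Now take an edge of $\cY$ outside the tree, and apply $(**)$ to its
fundamental cycle. We find that its two copies of $Z_0$ have already been
identified, vertex by vertex. Its stable letter is thus subject only to
commuting with that copy of $D$. The same extension is obtained by adding
a dead vertex whose link is that copy of $Z_0$. Hence $N'$ is a finitely
generated Artin kernel, with weights $0$ and $1$.

Finally, let $Z\in\cM$ and $g\in G$. Then $Z$ belongs to some $\cM_i$,
and $gN_Zg^{-1}$ is conjugate in $N$ into a vertex group. The last
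assertion follows from the induction hypothesis, since each copy of
$\G_i'$ is an induced subgraph of the final graph.
\end{proof}

\section{Formality criteria}
\label{sect:formal}

We can now prove the results announced in the Introduction, and
illustrate them on small graphs.

\subsection{Artin kernels}

\begin{theorem}
\label{thm:main}
For a finitely generated Artin kernel $N_\chi$, the following are
equivalent:
\begin{enumerate}
\item \label{m1} $N_\chi$ is $1$-formal.
\item \label{m2} $b_2(N_\chi)<\infty$, and $\G^*$ is $\W_d$-arboreal for
all $d\ge2$.
\item \label{m3} $\m(N_\chi)\cong\m(N')$, for some finitely generated
Artin kernel $N'$ with all weights $0$ or $1$, and with
$b_2(N')<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions \ref{prop:b2}, \ref{prop:T2} and \ref{prop:T1} show that
\eqref{m1} implies \eqref{m2}.

Assume \eqref{m2}. Proposition \ref{prop:reduce}, with $\cM$ empty, and
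Lemma \ref{lem:ker} give $\m(N_\chi)\cong\m(N')=\wh\kk_{\chi'}$. The
second continuous cohomology of $\m(N_\chi)$ embeds in $H^2(N_\chi,\Q)$,
by the theory of $1$-minimal models \cite{S}. So $H_2(\kk_{\chi'})$ is
finite-dimensional, and $b_2(N')<\infty$ by Lemma \ref{lem:lie}.

Assume \eqref{m3}. By Lemma \ref{lem:lie}, $\kk_{\chi'}$ has generators
in degree $1$ and relations in degree $2$. Its completion is
$\m(N_\chi)$, and \eqref{m1} follows.
\end{proof}

\begin{corollary}
\label{cor:triv}
Suppose the monodromy is trivial on $H_1(N_\chi,\Q)$. Then $N_\chi$ is
$1$-formal if and only if $b_2(N_\chi)<\infty$. In particular, for
connected $\G$, the Bestvina--Brady group $N_\G$ is $1$-formal if and
only if $H_1(\Delta_\G,\Q)=0$.
\end{corollary}

\begin{proof}
By \cite[Theorem 6.2 and Proposition 3.6]{PS}, for each prime $p$ the set
$\W_p$ is connected, and $\st(\W_p)=\V$. Every $\W_d$ contains such a
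set, and so is connected.
\end{proof}

The ``if'' part of the last statement is \cite[Corollary 10.2]{PS}; the
``only if'' part can also be extracted from \cite{KMP}.

\subsection{Finite cyclic covers}

\begin{theorem}
\label{thm:cover}
For any epimorphism $\chi\colon G_\G\to\Z$ and any $m\ge1$, the following
are equivalent:
\begin{enumerate}
\item \label{c1} $G(m)$ is $1$-formal.
\item \label{c2} $\G$ is $\W_d$-arboreal, for all divisors $d\ge2$ of
$m$.
\item \label{c3} $G(m)$ has the Malcev Lie algebra of a right-angled
Artin group.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:cover} shows that \eqref{c2} implies \eqref{c3},
and \eqref{c3} implies \eqref{c1} by \cite{KM}.

Assume \eqref{c1}. Replace each zero weight by $m$. This changes neither
$G(m)$, nor the sets $\W_d$ with $d\mid m$. Form the cone over $\G$, and
give the apex the weight $m$. Its Artin kernel is isomorphic to $G(m)$,
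and its blocks are the cones over the components of $\G$. Hence its split
graph contains $\G$, with the same sets $S(v)$ when $d\mid m$. Now apply
Theorem \ref{thm:main}.
\end{proof}

\subsection{Examples}
\label{subsec:ex}
The $4$-cycle with all weights $1$ satisfies (T1) and (T2), but has
$b_2(N)=\infty$. In all the examples below, (F) holds, and only $d=2$
needs to be examined.

\begin{example}
Take the cone over a $4$-cycle, with weight $1$ on the cycle and $2$ at
the apex. The set $\W_2$ is connected, so $N$ is $1$-formal. By
\cite[Theorem 6.2]{PS}, the monodromy is trivial on $H_1(N,\Q)$, but not
on $H_2(N,\Q)$.
\end{example}

\begin{example}
\label{ex:path}
Let $P$ be the path $v_1v_2v_3v_4$, with weights $1,2,2,1$. Its split
graph consists of three disjoint edges, and is arboreal. Hence its kernel
is $1$-formal, although the monodromy has a Jordan block of size two at
the eigenvalue $-1$.

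Now take the cone over $P$, with apex of weight $2$. This graph is a
single block. The adjacent vertices $v_2,v_3$ have disjoint, non-empty
sets, so (T2) fails, while (T1) holds. The kernel has index two in $G_P$,
and thus has a finite classifying space; yet it is not $1$-formal. This
particular case also follows from the Jordan block obstruction in
\cite{PS10}; see \cite{Su} for the role of this path.
\end{example}

\begin{example}
Take the cone over a hexagon, with weights alternately $1$ and $2$ on the
hexagon, and $2$ at the apex. Here $\W_2$ has three components. Condition
(T2) holds, but all three $2$-element subsets of $\cC$ occur among the
sets $S(v)$. So (T1) fails, and $N$ is not $1$-formal.
\end{example}

\begin{example}
Add to the path $P$ of Example \ref{ex:path} a dead vertex adjacent to
all of $P$. Then $\G$ has no cut vertex and is not $\W_2$-arboreal, but
$\G^*$ is $\W_2$-arboreal. Indeed, $N$ is the product of a free group
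with $\Z$. This shows that the graph must be split along the cut vertices
of $\G_0$, rather than those of $\G$.

Instead, add to $P$ two dead vertices $w$ and $w'$, with links
$\{v_1,v_2,v_3\}$ and $\{v_2,v_3,v_4\}$. For the bridge $B=\{v_2,v_3\}$,
the path $w,(v_2,B),w'$ violates (T2). Hence this kernel is not
$1$-formal.
\end{example}

\end{document}
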